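\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ainc}[1]{\textup{(aInc)}\ensuremath{_{#1}}}
\newcommand{\adec}[1]{\textup{(aDec)}\ensuremath{_{#1}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Fluids with supercritical Orlicz growth]{Higher integrability and global well-posedness for fluids with supercritical Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove higher integrability of the gradient of weak solutions to the equations of unsteady incompressible fluids with $\phi$-growth and no-slip boundary condition. The Orlicz function $\phi$ is subject to an Osgood type condition which allows it to grow more slowly than the critical power of Ladyzhenskaya and Lions; an example in three dimensions is $s^{11/5}/\log(e+s)$. As a consequence, the three-dimensional Ladyzhenskaya model with such supercritical growth is globally well-posed for large data in every bounded Lipschitz domain.
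\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Weak solutions to parabolic systems with Orlicz growth have gradients that are more integrable than the energy estimate shows. In the equations of non-Newtonian fluids, where Orlicz growth arises naturally, this self-improvement has to compete with the convective term. When the dissipation is a power of the gradient, the two are in balance at the exponent
\[
p_c:=\frac{3n+2}{n+2},
\]
which is $\frac{11}5$ in three dimensions. For slower growth the problem is supercritical, as the three-dimensional Navier--Stokes system is, and we are not aware of any result in that range which gives uniqueness or excludes blow-up for arbitrary large data. In this paper we show that the threshold can be crossed on the Orlicz scale.

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain and $0<T<\infty$. We consider the system
\begin{equation}\label{maineq}
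\partial_tu+\dv(u\otimes u)-\dv S+\nabla\pi=0,\qquad \dv u=0\qquad\text{in }\Omega_T:=\Omega\times(0,T),
\end{equation}
with $u=0$ on $\partial\Omega\times(0,T)$ and $u(0)=u_0$. We write $Du$ for the \emph{symmetric} part of $\nabla u$. The stress $S$ is a symmetric matrix field, about which we assume only that
\begin{equation}\label{structure}
S:Du\ge\nu H-h\quad\text{a.e. in }\Omega_T,\qquad\text{where }\ H:=\phi(|Du|)+\phi^*(|S|),
\end{equation}
for some $\nu>0$ and some function $h\ge0$. This is the formulation of growth and coercivity used in \cite{BGMS}. It permits measurable viscosities and yield stresses, and a force in divergence form can be included in $S$.

Throughout the paper, $\phi:[0,\infty)\to[0,\infty)$ is convex, vanishes only at $0$, and satisfies \ainc{p} and \adec{q} with constant $L\ge1$ for some $1<p\le q$; see Section~\ref{sec2}. Our main assumption is
\begin{equation}\label{osgood}
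\phi(s)\ge\frac{s^{p_c}}{\gamma(\log s)}\quad\text{for }s\ge e,\qquad\text{and}\qquad\int_1^\infty\frac{d\tau}{\gamma(\tau)}=\infty,
\end{equation}
where $\gamma:[1,\infty)\to[1,\infty)$ is increasing and $\gamma(\tau)/\tau^N$ is decreasing for some $N\ge1$. Constant $\gamma$ gives critical and subcritical growth, whereas $\gamma(\tau)=\tau$ and $\gamma(\tau)=\tau\log(e+\tau)$ allow supercritical growth. The prototype in three dimensions is
\begin{equation}\label{model}
S=\Big(\nu_0+\nu_1\frac{|Du|^{1/5}}{\log(e+|Du|)}\Big)Du,\qquad \phi(s)\approx s^2+\frac{s^{11/5}}{\log(e+s)},\qquad\nu_0,\nu_1>0.
\end{equation}

To interpret \eqref{osgood}, concentrate a flow by the scaling which preserves the kinetic energy and the Euler equations, until its gradient has size $\lambda$. The total dissipation is then of order $\phi(\lambda)\lambda^{-p_c}$. For \eqref{model} this tends to zero as $\lambda\to\infty$, but its sum over dyadic $\lambda$ diverges.

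Let $L^2_\sigma$ and $V$ be the closures of the smooth, compactly supported, divergence free fields in $L^2(\Omega)$ and $W^{1,\phi}(\Omega)$, respectively. A \emph{weak solution to \eqref{maineq}} is a pair $(u,S)$ such that $u:[0,T]\to L^2_\sigma$ is weakly continuous, $u(0)=u_0$, $u(t)\in V$ for a.e.\ $t$, $H\in L^1(\Omega_T)$, and
\begin{equation}\label{weakform}
(u(t_2)-u(t_1),a)=-\int_{t_1}^{t_2}\!\!\int_\Omega(S-u\otimes u):Da\,dx\,dt
\end{equation}
for all $a\in V$ and $0\le t_1<t_2\le T$. No energy inequality is assumed.

Without pressure and convection, higher integrability is due to Giaquinta and Struwe \cite{GS} for quadratic growth, to Kinnunen and Lewis \cite{KL} for $p$-growth, and to H\"ast\"o and Ok \cite{HO21} for Orlicz growth. See \cite{BDGL,HO25} for recent developments.

For fluids with $p$-growth, Ladyzhenskaya \cite{Lad} and Lions \cite{Lions} obtained existence for $p\ge p_c$ and uniqueness for $p\ge\frac{n+2}2$. In three dimensions, strong solutions exist for $p\ge\frac{11}5$ in the periodic case \cite{MNRR}; see \cite{MNR} for the no-slip case. The result closest to ours is that of Bul\'\i\v cek, Kaplick\'y and Pra\v z\'ak \cite{BKP}, who proved time regularity and uniqueness for regular data, with no-slip condition, for all $p\ge\frac{11}5$. Below $p_c$, weak solutions exist as long as $p>\frac{2n}{n+2}$ \cite{DRW}, and uniqueness fails for $p<\frac{2n}{n+2}$ \cite{BMS}. We refer to \cite{BY,CDG} for work on the energy equality below $p_c$.

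Logarithmically supercritical results are known for a different modification of the Navier--Stokes system, in which the dissipation is a linear Fourier multiplier of higher order. The first is due to Tao \cite{Tao}, and Barbato, Morandin and Romito \cite{BMR} reached the Osgood condition that corresponds to \eqref{osgood}. Those proofs rest on the linearity of the dissipation and on Fourier analysis, neither of which is available for \eqref{maineq}.

Our first result is the higher integrability.

\begin{theorem}\label{thm:HI}
Let $\phi$ satisfy \eqref{osgood}, and let $(u,S)$ be a weak solution to \eqref{maineq} which satisfies \eqref{structure} with $h\in L^{1+\epsilon_1}(\Omega_T)$ for some $\epsilon_1>0$. There exists $\epsilon=\epsilon(n,p,q,L,\nu,\epsilon_1,\Omega)>0$ such that, for every $t_0\in(0,T)$,
\[
\int_{t_0}^T\bigg(\int_\Omega\phi(|Du|)\,dx\bigg)^{1+\epsilon}dt<\infty.
\]
If in addition $\partial\Omega$ is smooth or $\frac{2n}{n+1}\le p\le q\le\frac{2n}{n-1}$, then
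\[
\int_{t_0}^T\!\!\int_\Omega\big[\phi(|Du|)+\phi^*(|S|)\big]^{1+\epsilon}\,dx\,dt<\infty.
\]
When $u_0\in V$, both claims hold with $t_0=0$.
\end{theorem}

The gain is a power, while the deficit in \eqref{osgood} is logarithmic. Hence every weak solution lies in a subcritical space, and this leads to the main result.

\begin{theorem}\label{thm:WP}
Let $n=3$, and let $\phi$ satisfy \eqref{osgood} and $\phi(s)\ge s^2/L$ for all $s\ge0$. Let $\cS:\Omega\times\R^{3\times3}_{\rm sym}\to\R^{3\times3}_{\rm sym}$ be a Carath\'eodory function with
\[
|\cS(x,\xi)|\le L\Big(1+\frac{\phi(|\xi|)}{|\xi|}\Big)
\quad\text{and}\quad
(\cS(x,\xi)-\cS(x,\zeta)):(\xi-\zeta)\ge\nu\,\phi(|\xi-\zeta|).
\]
Consider \eqref{maineq} with $S=\cS(\cdot,Du)$, for any $T<\infty$.
\begin{enumerate}
\item For every $u_0\in L^2_\sigma$ there exists a weak solution.
\item Every weak solution is H\"older continuous from $[t_0,T]$ to $V$, for every $t_0>0$. In particular, $\int_\Omega\phi(|\nabla u(t)|)\,dx$ does not blow up at any positive time.
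\item If $u_0\in V$, then the weak solution $u$ is unique. Moreover, there is a constant $K$ such that every weak solution $\tilde u$, with any initial value in $L^2_\sigma$, satisfies
\[
\sup_{0\le t\le T}\|\tilde u(t)-u(t)\|_{L^2(\Omega)}\le K\|\tilde u(0)-u_0\|_{L^2(\Omega)}.
\]
\end{enumerate}
\end{theorem}

Both theorems apply to \eqref{model} in every bounded Lipschitz domain, with $p=2$ and $q=\frac{11}5$. Indeed, the viscosity $k(s)=\nu_0+\nu_1s^{1/5}/\log(e+s)$ is almost increasing, doubling, and satisfies $k+sk'\ge k/5$. Hence $\phi(s):=\int_0^s\sigma k(\sigma)\,d\sigma$ is convex and the monotonicity condition holds. For $\phi(s)=s^2+s^q$ with $q\ge\frac{11}5$, Theorem~\ref{thm:WP} recovers the unforced case of the uniqueness result of \cite{BKP}. We do not know whether \eqref{osgood} is necessary, and we make no claim of uniqueness for data that are only in $L^2_\sigma$.

Let us describe what is new in the proof. In \cite{BKP} the critical exponent is reached by Gehring's lemma in the time variable. In the supercritical case the constant in the reverse H\"older inequality grows with the level, and that lemma does not apply. We instead compare $u$, on each time interval where the dissipation exceeds a level $\Lambda$, with its value at the left endpoint. This is a one-dimensional form of the truncation of Acerbi and Fusco \cite{AF}. It yields a level set inequality in which the unbounded factor $\gamma(\log\Lambda)$ occurs only to the first power, and only multiplied by a power of the kinetic energy of the difference. We turn this into a differential inequality, which plays the role of the recursion in \cite{BMR}. Condition \eqref{osgood} drives its solution into a regime where the convection is negligible, and from there on the solution decays like a power of $\Lambda$.

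To pass from time to space-time integrability we cannot localize to cylinders, because of the pressure. We compare $u$ with the solution of a linear Stokes problem whose viscosity $\phi(\lambda)/\lambda^2$ is the intrinsic scaling factor of \cite{HO21}. Linear theory has been used for self-improvement in a related spirit in \cite{ABES,IS}. The final integration over levels is as in \cite{HO21,KL}, and the iteration in Nikolskii spaces which leads to uniqueness is adapted from \cite{BKP}.

Section~\ref{sec2} contains notation and auxiliary estimates. In Section~\ref{sec3} we derive the energy equality and the level set inequality. Theorem~\ref{thm:HI} is proved in Section~\ref{sec4} and Theorem~\ref{thm:WP} in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $r'=\frac r{r-1}$. The space $W^{1,r}_{0,\sigma}$ is the closure in $W^{1,r}(\Omega)$ of the smooth, compactly supported, divergence free fields. Monotonicity is meant in the non-strict sense.

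We distinguish two kinds of constants. Those denoted by $c$ depend only on $n,p,q,L,\nu,\epsilon_1$ and $\Omega$. Those denoted by $K$ may also depend on $\phi$, $\gamma$, $T$, $h$, auxiliary exponents and the solution under consideration, but never on levels or time steps.

\subsection{Orlicz functions}
The conditions \ainc{p} and \adec{q} with constant $L$ mean that
\[
L^{-1}k^p\phi(s)\le\phi(ks)\le Lk^q\phi(s)\qquad\text{for all }k\ge1,\ s\ge0.
\]
The following facts can be found in \cite[Chapters~2 and~3]{HH}. The conjugate function $\phi^*(s):=\sup_{\sigma\ge0}(s\sigma-\phi(\sigma))$ satisfies \ainc{q'} and \adec{p'}, and $\phi^*(\phi(s)/s)\approx\phi(s)$. Young's inequality $s\sigma\le\phi^*(s)+\phi(\sigma)$ holds, and either term on the right can be given a small factor at the expense of the other. The space $L^\phi$ is separable and reflexive with dual $L^{\phi^*}$, and
\begin{equation}\label{normmod}
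\|f\|_{L^\phi}\le c\max\{I,I^{1/q}\},\qquad\text{where }I=\int\phi(|f|).
\end{equation}
For $a\in V$ we set
\[
\varrho(a):=\int_\Omega\phi(|Da|)\,dx.
\]
Korn's inequality \cite{DRS} states that $\int_\Omega\phi(|\nabla a|)\,dx\le c\varrho(a)$, so we may use $\|Da\|_{L^\phi}$ as the norm of $V$. By \eqref{osgood}, for every $r\in[2,p_c)$,
\begin{equation}\label{powers}
s^r\le K(1+\phi(s))\qquad\text{and}\qquad\phi^*(s)\le K(1+s^{r'}).
\end{equation}
Thus $V\subset W^{1,r}_{0,\sigma}$, and $V\subset L^2_\sigma\subset V^*$ with dense and compact embeddings.

We record the Orlicz form of a standard identity.

\begin{lemma}\label{lem:LM}
Let $w:[0,T]\to L^2_\sigma$ be weakly continuous, with $w(t)\in V$ for a.e.\ $t$ and $Dw\in L^\phi(\Omega_T)$. Suppose that $Z\in L^{\phi^*}(\Omega_T)$ and
\[
(w(t_2)-w(t_1),a)=-\int_{t_1}^{t_2}\!\!\int_\Omega Z:Da\,dx\,dt
\]
for all $a\in V$ and $t_1<t_2$. Then, for all $t_1<t_2$,
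\[
\tfrac12\|w(t_2)\|_2^2-\tfrac12\|w(t_1)\|_2^2=-\int_{t_1}^{t_2}\!\!\int_\Omega Z:Dw\,dx\,dt.
\]
\end{lemma}

\begin{proof}
Extend $w$ evenly and $Z$ oddly across $t=0$ and $t=T$, and mollify in time. The claim holds for the mollifications $(w_\delta,Z_\delta)$ and for their differences. Since $Dw_\delta\to Dw$ in $L^\phi(\Omega_T)$, $Z_\delta\to Z$ in $L^{\phi^*}(\Omega_T)$ and $w_\delta\to w$ in $L^2(\Omega_T)$, it follows that $w_\delta\to w$ in $C([0,T];L^2_\sigma)$. We may therefore pass to the limit.
\end{proof}

\subsection{Interpolation inequality for the convective term}
For $r\le p_c$ close to $p_c$, the inequalities of H\"older and Sobolev give the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|a\|_{2r'}\le c\|a\|_2^{1-\vartheta}\|\nabla a\|_r^{\vartheta},\qquad\vartheta=\vartheta(r):=\frac n{(n+2)r-2n}\in(0,1),
\end{equation}
for $a\in W^{1,r}_0(\Omega)$, with a constant that is uniform in $r$. In particular, the form $\int_\Omega(b\cdot\nabla a)\cdot d\,dx$ is continuous on $V^3$. By density it is antisymmetric in $a$ and $d$.

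The exponent $r=p_c$ is not at our disposal, so we let $r$ depend on the level. Set $\kappa:=\frac1{2(n+2)}$.

\begin{lemma}\label{lem:conv}
There exists $\Lambda_1\ge e$ with the following property. If $\Lambda_1\le\Lambda\le z$, and $a,b\in V$ satisfy $\varrho(a)\le\Lambda$, $\varrho(b)\le z$ and $\|a\|_2,\|b\|_2\le K_0$, then
\[
\bigg|\int_\Omega b\otimes b:Da\,dx\bigg|\le K\gamma(\log\Lambda)\,\|b-a\|_2^{2\kappa}\,\Lambda^{1/3}z^{2/3},
\]
where $K$ depends only on $K_0$, $\gamma$ and the structural constants.
\end{lemma}

\begin{proof}
Let $r:=p_c-\frac1{\log\Lambda}$ and $\gamma_\Lambda:=\gamma(\log\Lambda)$. For $s\ge e$ and $\omega:=\frac{\log s}{\log\Lambda}$, the assumptions on $\gamma$ give
\[
s^r=s^{p_c}e^{-\omega}\le\phi(s)\gamma(\log s)e^{-\omega}\le\phi(s)\gamma_\Lambda\max\{1,\omega^N\}e^{-\omega}\le K\gamma_\Lambda\phi(s).
\]
Hence, by Korn's inequality, $\|\nabla a\|_r^r\le K\gamma_\Lambda\Lambda$ and $\|\nabla b\|_r^r\le K\gamma_\Lambda z$. By antisymmetry, the integral in the claim equals $\int_\Omega(b\cdot\nabla a)\cdot(b-a)\,dx$. By \eqref{GN}, its absolute value is at most
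\[
\|b\|_{2r'}\|b-a\|_{2r'}\|\nabla a\|_r\le K\|b-a\|_2^{1-\vartheta}(\gamma_\Lambda\Lambda)^{\frac{2\vartheta+1}r}\Big(\frac z\Lambda\Big)^{\frac{2\vartheta}r}.
\]
At $r=p_c$ we have
\[
1-\vartheta=\frac2{n+2}>2\kappa,\qquad\frac{2\vartheta}r=\frac{2n}{3n+2}<\frac23,\qquad\frac{2\vartheta+1}r=1.
\]
If $\Lambda_1$ is large, the two strict inequalities persist, and $\frac{2\vartheta+1}r\le1+\frac c{\log\Lambda}$. Since $\gamma_\Lambda\le K\Lambda$, we have $(\gamma_\Lambda\Lambda)^{c/\log\Lambda}\le K$, and the claim follows.
\end{proof}

\subsection{The linear Stokes problem}
This subsection is needed only for the second claim of Theorem~\ref{thm:HI}. Let $A$ be the Stokes operator with no-slip condition. We call $m\in[2,\infty)$ \emph{admissible} if
\begin{itemize}
\item the domain of $A^{1/2}$ in $L^r_\sigma$ is $W^{1,r}_{0,\sigma}$, with $\|A^{1/2}a\|_r\approx\|\nabla a\|_r$, for $r=m$ and $r=m'$;
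\item $A$ has maximal regularity in $L^m(0,\infty;L^m_\sigma)$;
\item $\|\nabla e^{-\sigma A}a\|_m\le c\sigma^{-n/2}\|a\|_2$ for $0<\sigma\le1$ and $a\in L^2_\sigma$.
\end{itemize}
If $\partial\Omega$ is smooth, every $m\in[2,\infty)$ is admissible \cite{Giga85,Giga86,GigaSohr}. In a Lipschitz domain, there is $\delta_\Omega>0$ such that every $m\in[2,\frac{2n}{n-1}+\delta_\Omega)$ is admissible; see \cite[Theorem~1.1 and Corollary~1.2]{Tol} and \cite{KW,Shen}.

\begin{lemma}\label{lem:stokes}
Let $m$ be admissible, $\mu>0$, and let $G\in L^m(\Omega_T)$ be a symmetric matrix field. There exists $v\in C([0,T];L^2_\sigma)\cap L^m(0,T;W^{1,m}_{0,\sigma})$ with $v(0)=0$ and
\[
(v(t_2)-v(t_1),a)=-\int_{t_1}^{t_2}\!\!\int_\Omega(\mu Dv+G):Da\,dx\,dt
\]
for all $a\in W^{1,2}_{0,\sigma}$ and $t_1<t_2$. It satisfies $\mu\|\nabla v\|_{L^m(\Omega_T)}\le C\|G\|_{L^m(\Omega_T)}$ with $C=C(m,\Omega)$.
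\end{lemma}

\begin{proof}
Define $g(t)\in L^m_\sigma$ by $(g(t),a)=-\int_\Omega G(t):DA^{-1/2}a\,dx$ for $a\in L^{m'}_\sigma$. Then $\|g(t)\|_m\le C\|G(t)\|_m$. Let $w'+\frac\mu2Aw=g$ and $w(0)=0$. Maximal regularity and a rescaling of time give $\mu\|Aw\|_{L^m(\Omega_T)}\le C\|g\|_{L^m(\Omega_T)}$. Since $\int_\Omega Dv:Da\,dx=\frac12\int_\Omega\nabla v:\nabla a\,dx$ for divergence free fields, $v:=A^{1/2}w$ has the required properties.
\end{proof}

\section{Energy and reverse H\"older type inequalities}\label{sec3}

In this section $(u,S)$ is a weak solution to \eqref{maineq} and $\phi$ satisfies \eqref{osgood}. Condition \eqref{structure} is used only in the last lemma. We define
\[
y(t):=\begin{cases}\varrho(u(t))&\text{if }u(t)\in V,\\ \infty&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad z(t):=\int_\Omega H(x,t)\,dx.
\]
Then $y\le z$ a.e.\ and $z\in L^1(0,T)$. Since $u$ is weakly continuous in $L^2_\sigma$, $V$ is reflexive and $\varrho$ is convex, $y$ is lower semicontinuous. Therefore
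\[
U_\Lambda:=\{t\in[0,T]:y(t)>\Lambda\}
\]
is relatively open in $[0,T]$, and $|U_\Lambda|\to0$ as $\Lambda\to\infty$. With $\theta:=\max\{\frac23,\frac1{q'}\}<1$ we set
\[
R(\Lambda):=\Lambda^{1-\theta}\int_{U_\Lambda}z^\theta\,dt.
\]
By Fubini's theorem,
\[
\int_\Lambda^\infty R(\lambda)\frac{d\lambda}\lambda=\frac1{1-\theta}\int_{U_\Lambda}z^\theta\big(y^{1-\theta}-\Lambda^{1-\theta}\big)\,dt,
\]
and hence
\begin{equation}\label{fubini}
\frac1c\int_{U_{2\Lambda}}y\,dt\le\int_\Lambda^\infty R(\lambda)\frac{d\lambda}\lambda\le c\int_{U_\Lambda}z\,dt<\infty.
\end{equation}

We define $f(t)\in V^*$ by
\[
\langle f(t),a\rangle:=-\int_\Omega(S(t)-u(t)\otimes u(t)):Da\,dx.
\]
By Young's inequality and Lemma~\ref{lem:conv}, $\|f(t)\|_{V^*}\le K(1+z(t))$. Thus $f\in L^1(0,T;V^*)$, and \eqref{weakform} says that $u'=f$.

\begin{lemma}\label{lem:pairing}
Let $\Lambda\ge\Lambda_1$ and $\sigma\in[0,T]\setminus U_\Lambda$. For a.e.\ $t\in U_\Lambda$,
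\[
|\langle f(t),u(\sigma)\rangle|\le\Big(c+K\gamma(\log\Lambda)\|u(t)-u(\sigma)\|_2^{2\kappa}\Big)\Lambda^{1-\theta}z(t)^\theta.
\]
\end{lemma}

\begin{proof}
We have $\varrho(u(\sigma))\le\Lambda<y(t)\le z(t)$. With $k:=(z(t)/\Lambda)^{1/(qq')}\ge1$, Young's inequality gives
\[
\int_\Omega|S(t)||Du(\sigma)|\,dx\le\int_\Omega\Big[\phi^*\Big(\frac{|S(t)|}k\Big)+\phi(k|Du(\sigma)|)\Big]dx
\le ck^{-q'}z(t)+ck^q\Lambda\le c\Lambda\Big(\frac{z(t)}\Lambda\Big)^{1/q'}.
\]
The convective term is estimated by Lemma~\ref{lem:conv}.
\end{proof}

We cannot use $u$ as a test function, so the energy equality needs a proof.

\begin{lemma}[Energy equality]\label{lem:energy}
The function
\[
\mathcal E(t):=\tfrac12\|u(t)\|_2^2+\int_0^t\!\!\int_\Omega S:Du\,dx\,d\sigma
\]
is constant on $[0,T]$. In particular, $u\in C([0,T];L^2_\sigma)$.
\end{lemma}

\begin{proof}
By \eqref{fubini}, $\int_1^\infty R(e^\tau)\,d\tau<\infty$. Since $\int_1^\infty d\tau/\gamma(\tau)=\infty$, there is a sequence of levels $\Lambda\to\infty$ along which
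\begin{equation}\label{sequence}
\gamma(\log\Lambda)R(\Lambda)\to0.
\end{equation}
We consider only levels from this sequence.

Suppose first that $t_1<t_2$ and $y(t_1),y(t_2)<\infty$, and let $\Lambda\ge\max\{\Lambda_1,y(t_1),y(t_2)\}$. The set $U:=U_\Lambda\cap(t_1,t_2)$ is a disjoint union of open intervals $(t_j^-,t_j^+)$ whose endpoints are not in $U_\Lambda$. On $[t_1,t_2]\setminus U$, let $v:=u$ and $\tilde f:=f$. On $(t_j^-,t_j^+)$, let $v$ be the affine interpolation between $u(t_j^-)$ and $u(t_j^+)$, and let $\tilde f$ be the mean value of $f$ over this interval. Then $\tilde f\in L^1(t_1,t_2;V^*)$, $v'=\tilde f$, and $\varrho(v(t))\le\Lambda$ for all $t$ by convexity. So $v$ is bounded and weakly continuous in $V$. The identity
\[
\|v(t)\|_2^2-\|v(\sigma)\|_2^2=\int_\sigma^t\langle\tilde f(\sigma'),v(t)+v(\sigma)\rangle\,d\sigma'
\]
shows that $\|v\|_2^2$ is absolutely continuous, with derivative $2\langle\tilde f,v\rangle$ at the Lebesgue points of $\tilde f$. Outside $U$ we have $\langle\tilde f,v\rangle=-\int_\Omega S:Du\,dx$, by antisymmetry of the convective term. Therefore
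\[
\tfrac12\|u(t_2)\|_2^2-\tfrac12\|u(t_1)\|_2^2+\int_{(t_1,t_2)\setminus U}\int_\Omega S:Du\,dx\,dt
=\frac12\sum_j\int_{t_j^-}^{t_j^+}\langle f(t),u(t_j^-)+u(t_j^+)\rangle\,dt.
\]
By Lemma~\ref{lem:pairing}, the right-hand side is bounded in absolute value by $K\gamma(\log\Lambda)R(\Lambda)$. Letting $\Lambda\to\infty$, we obtain $\mathcal E(t_1)=\mathcal E(t_2)$ from \eqref{sequence}.

Now let $y(t)=\infty$. For large $\Lambda$, the component of $U_\Lambda$ containing $t$ has an endpoint $\sigma_\Lambda\notin U_\Lambda$, and $\sigma_\Lambda\to t$. By \eqref{weakform} and Lemma~\ref{lem:pairing},
\[
|(u(\sigma_\Lambda)-u(t),u(\sigma_\Lambda))|\le K\gamma(\log\Lambda)R(\Lambda)\to0.
\]
Weak continuity then gives $\|u(\sigma_\Lambda)\|_2\to\|u(t)\|_2$, so $\mathcal E(\sigma_\Lambda)\to\mathcal E(t)$. Hence $\mathcal E$ is constant. It follows that $\|u\|_2$ is continuous, and so $u$ is strongly continuous.
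\end{proof}

If $y(\sigma)<\infty$ and $t>\sigma$, then Lemma~\ref{lem:energy} and \eqref{weakform} with $a=u(\sigma)$ give
\begin{equation}\label{relative}
\tfrac12\|u(t)-u(\sigma)\|_2^2+\int_\sigma^t\!\!\int_\Omega S:Du\,dx\,dt'=-\int_\sigma^t\langle f(t'),u(\sigma)\rangle\,dt'.
\end{equation}
This identity replaces the Caccioppoli inequality. It yields the following reverse H\"older inequality on level sets.

\begin{lemma}\label{lem:reverse}
Assume \eqref{structure} with $h\in L^{1+\epsilon_1}(\Omega_T)$, and let $u_0\in V$. There are $K_1\ge1$ and $K$ such that, for all $\Lambda\ge\Lambda_2:=\max\{\Lambda_1,y(0)\}$,
\[
\int_{U_\Lambda}z\,dt\le cR(\Lambda)+K\big[\gamma(\log\Lambda)R(\Lambda)\big]^{\frac1{1-\kappa}}+K_1\Lambda^{-\epsilon_1}.
\]
\end{lemma}

\begin{proof}
We may assume that $U_\Lambda\neq\emptyset$. Since $0\notin U_\Lambda$, the left endpoint $\sigma$ of each component of $U_\Lambda$ is not in $U_\Lambda$. Let $M<\infty$ be the supremum of $\|u(t)-u(\sigma)\|_2^2$ over all components and all $t$ in the component. Put $\bar h(t):=\int_\Omega h(x,t)\,dx$. By \eqref{relative}, \eqref{structure} and Lemma~\ref{lem:pairing}, each such $t$ satisfies
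\[
\tfrac12\|u(t)-u(\sigma)\|_2^2+\nu\int_\sigma^tz\,dt'\le\int_\sigma^t\bar h\,dt'+\big(c+K\gamma(\log\Lambda)M^\kappa\big)\Lambda^{1-\theta}\int_\sigma^tz^\theta\,dt'.
\]
We take the supremum of the first term on the left, sum the second over the components, and add the results. This gives
\[
\frac M2+\nu\int_{U_\Lambda}z\,dt\le2\int_{U_\Lambda}\bar h\,dt+cR(\Lambda)+KM^\kappa\gamma(\log\Lambda)R(\Lambda).
\]
Since $z>\Lambda$ a.e.\ in $U_\Lambda$, we have $\bar h\le\frac\nu4z+(\frac4{\nu\Lambda})^{\epsilon_1}\bar h^{1+\epsilon_1}$ there. By Young's inequality, the last term above is at most $\frac M2+K[\gamma(\log\Lambda)R(\Lambda)]^{1/(1-\kappa)}$. The claim follows by absorption.
\end{proof}

\section{Proof of higher integrability}\label{sec4}

We prove Theorem~\ref{thm:HI}. Since $u(t)\in V$ for a.e.\ $t$, we may restart the solution at such a time. It thus suffices to treat the case $u_0\in V$ and $t_0=0$.

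\textit{Step 1.} We begin with integrability in time. For $\tau\ge\log\Lambda_2$, let
\[
\tilde R(\tau):=R(e^\tau)+K_1e^{-\epsilon_1\tau}\qquad\text{and}\qquad W(\tau):=\int_\tau^\infty\tilde R(\sigma)\,d\sigma>0.
\]
By \eqref{fubini} and Lemma~\ref{lem:reverse},
\[
W\le c_1\tilde R+K_2(\gamma\tilde R)^{\frac1{1-\kappa}}.
\]
It is important that $c_1$ is a structural constant: only $K_2$ depends on the solution. At each $\tau$, one of the two terms on the right is at least $W/2$. Since $W'=-\tilde R$, the locally absolutely continuous function $Y:=W^\kappa$ satisfies
\begin{equation}\label{ode}
Y'\le-\beta\min\Big\{Y,\frac{\delta_0}\gamma\Big\}\quad\text{a.e.},\qquad\text{where }\ \beta:=\frac\kappa{2c_1},\quad\delta_0:=2c_1(2K_2)^{\kappa-1}.
\end{equation}

If $\gamma Y\ge\delta_0$ for all large $\tau$, then $Y'\le-\beta\delta_0/\gamma$ for large $\tau$, and \eqref{osgood} forces $Y$ to become negative. Hence there exists $\tau_0>\max\{N/\beta,\log\Lambda_2\}$ with $\gamma(\tau_0)Y(\tau_0)<\delta_0$. The function $\gamma$ is locally Lipschitz with $\gamma'\le N\gamma/\tau$. So, at a.e.\ $\tau\ge\tau_0$ where $\gamma Y\le\delta_0$, \eqref{ode} gives
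\[
(\gamma Y)'\le\Big(\frac N\tau-\beta\Big)\gamma Y\le0.
\]
Therefore $\gamma Y<\delta_0$ on all of $[\tau_0,\infty)$. On this interval \eqref{ode} reads $Y'\le-\beta Y$, so that $W(\tau)\le Ke^{-\tau/(2c_1)}$. By \eqref{fubini}, $\int_{U_\Lambda}y\,dt\le K\Lambda^{-1/(2c_1)}$ for all large $\Lambda$. With $\epsilon_2:=\frac1{4c_1}$ we conclude that
\begin{equation}\label{timeHI}
\int_0^Ty^{1+\epsilon_2}\,dt=\epsilon_2\int_0^\infty\Lambda^{\epsilon_2-1}\int_{U_\Lambda}y\,dt\,d\Lambda<\infty.
\end{equation}
This is the first claim of the theorem.

\textit{Step 2.} We next show that the convective term has become subcritical. For $r<p_c$ and $\epsilon_3\in(0,\epsilon_1]$, define $\rho$ and $\tilde\vartheta$ by
\[
\rho:=2r'(1+\epsilon_3),\qquad\frac1\rho=\frac{1-\tilde\vartheta}2+\tilde\vartheta\Big(\frac1r-\frac1n\Big).
\]
As $r\to p_c$ and $\epsilon_3\to0$, we have $\tilde\vartheta\to\frac n{n+2}$ and $\rho\tilde\vartheta/r\to1$. We can thus fix $r$ and $\epsilon_3$, depending only on $n$, $\epsilon_1$ and $\epsilon_2$, such that $\tilde\vartheta\in(0,1)$ and $\rho\tilde\vartheta/r\le1+\epsilon_2$. By \eqref{powers}, the Gagliardo--Nirenberg inequality and \eqref{timeHI},
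\begin{equation}\label{convHI}
\int_{\Omega_T}\phi^*(|u|^2)^{1+\epsilon_3}\,dx\,dt\le K+K\int_0^T\|\nabla u\|_r^{\rho\tilde\vartheta}\,dt\le K\int_0^T(1+y)^{1+\epsilon_2}\,dt<\infty.
\end{equation}
So far $\Omega$ has been an arbitrary bounded Lipschitz domain, and $p$ and $q$ have been unrestricted.

Set $\Sigma:=S-u\otimes u$ and $\tilde H:=\phi(|Du|)+\phi^*(|\Sigma|)$. Then $\tilde H\in L^1(\Omega_T)$, and \eqref{structure} and Young's inequality give
\begin{equation}\label{structure2}
\Sigma:Du\ge\tfrac1c\tilde H-\tilde h,\qquad\tilde h:=h+c\,\phi^*(|u|^2)\in L^{1+\epsilon_3}(\Omega_T).
\end{equation}

\textit{Step 3.} Under the additional assumption of the theorem, there is an admissible exponent $m>q_0:=\max\{q,p'\}$, which we fix. For $\lambda\ge1$, let
\[
\Lambda:=\phi(\lambda),\qquad\mu:=\frac{\phi(\lambda)}{\lambda^2},\qquad E:=\{\tilde H>\Lambda\},\qquad F:=\Omega_T\setminus E,\qquad B:=\frac{|Du|}\lambda+\frac{|\Sigma|}{\mu\lambda}.
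\]
Since $\phi^*(\mu\lambda)\approx\Lambda$, the growth conditions on $\phi$ and $\phi^*$ imply that
\begin{equation}\label{B}
B\le c\Big(\frac{\tilde H}\Lambda\Big)^{1/q_0'}\ \text{ in }E\qquad\text{and}\qquad B\le c\Big(\frac{\tilde H}\Lambda\Big)^{1/q_0}\ \text{ in }F.
\end{equation}

Let $\eta:=\frac{m-q}{nm}$ and $v_0:=e^{-\lambda^{-\eta}A}u_0$. Since $u_0\in W^{1,2}_{0,\sigma}$, the spectral theorem gives $\|u_0-v_0\|_2^2\le K\lambda^{-\eta}$. Also $\|\nabla v_0\|_m\le K\lambda^{n\eta/2}$ and $\Lambda\le K\lambda^q$. Hence
\begin{equation}\label{initial}
\|u_0-v_0\|_2^2+\Lambda\lambda^{-m}\|Dv_0\|_m^m\le K\lambda^{-\eta}+K\lambda^{-\frac{m-q}2}\le K\Lambda^{-\eta/q}.
\end{equation}
Let $v_1$ be given by Lemma~\ref{lem:stokes} with $G:=\mu Dv_0+(\Sigma-\mu Du)\chi_F$, and set $v:=v_0+v_1$. As $|\Sigma-\mu Du|\le\mu\lambda B$, we have
\begin{equation}\label{vbound}
\int_{\Omega_T}\Big(\frac{|Dv|}\lambda\Big)^m\,dx\,dt\le c\int_FB^m\,dx\,dt+K\lambda^{-m}\|Dv_0\|_m^m.
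\end{equation}

Since $m>q_0$, the field $Dv$ belongs to both $L^\phi(\Omega_T)$ and $L^{\phi^*}(\Omega_T)$. So $w:=u-v$ satisfies the assumptions of Lemma~\ref{lem:LM} with
\[
Z:=\Sigma-\mu Dv-(\Sigma-\mu Du)\chi_F.
\]
In $F$ we have $Z=\mu Dw$, and thus $Z:Dw\ge0$. In $E$ we have
\[
Z:Dw=\Sigma:Du-(\Sigma+\mu Du):Dv+\mu|Dv|^2\ge\Sigma:Du-\Lambda B\frac{|Dv|}\lambda.
\]
Lemma~\ref{lem:LM} gives $\int_{\Omega_T}Z:Dw\,dx\,dt\le\frac12\|u_0-v_0\|_2^2$. Therefore, by Young's inequality,
\[
\int_E\Sigma:Du\,dx\,dt\le\tfrac12\|u_0-v_0\|_2^2+\Lambda\int_EB^{m'}\,dx\,dt+\Lambda\int_{\Omega_T}\Big(\frac{|Dv|}\lambda\Big)^m\,dx\,dt.
\]
We insert \eqref{structure2}--\eqref{vbound}. In $E$, the function $\tilde h$ is bounded by a small multiple of $\tilde H$ plus $c\Lambda^{-\epsilon_3}\tilde h^{1+\epsilon_3}$. With $\theta_1:=m'/q_0'<1$, $\theta_2:=m/q_0>1$ and $\epsilon_4:=\min\{\epsilon_3,\eta/q\}$, we obtain
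\begin{equation}\label{level}
\int_{\{\tilde H>\Lambda\}}\tilde H\le c\Lambda^{1-\theta_1}\int_{\{\tilde H>\Lambda\}}\tilde H^{\theta_1}+c\Lambda^{1-\theta_2}\int_{\{\tilde H\le\Lambda\}}\tilde H^{\theta_2}+K\Lambda^{-\epsilon_4}
\end{equation}
for all $\Lambda\ge\phi(1)$, where the integrals are over subsets of $\Omega_T$.

\textit{Step 4.} Let $0<\epsilon\le\frac12\min\{\epsilon_2,\epsilon_4,\theta_2-1\}$ and $k>\phi(1)$. Put
\[
I_k:=\int_{\Omega_T}\tilde H\min\{\tilde H,k\}^\epsilon\,dx\,dt<\infty.
\]
We multiply \eqref{level} by $\epsilon\Lambda^{\epsilon-1}$ and integrate over $\Lambda\in(\phi(1),k)$. By Fubini's theorem,
\[
I_k-\phi(1)^\epsilon\int_{\Omega_T}\tilde H\,dx\,dt\le c\epsilon\Big(\frac1{1-\theta_1}+\frac1{\theta_2-1-\epsilon}\Big)I_k+K,
\]
with $K$ independent of $k$. We choose $\epsilon$, depending only on the structural constants, so that the coefficient of $I_k$ on the right is at most $\frac12$. Absorbing this term and letting $k\to\infty$, we find that $\tilde H\in L^{1+\epsilon}(\Omega_T)$. Since $H\le c\tilde H+c\phi^*(|u|^2)$, the second claim of the theorem follows from \eqref{convHI}. \qed

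\section{Proof of well-posedness}\label{sec5}

We prove Theorem~\ref{thm:WP}. The assumptions on $\cS$ give
\[
\cS(x,\xi):\xi\ge\tfrac\nu2\phi(|\xi|)-K\qquad\text{and}\qquad\phi^*(|\cS(x,\xi)|)\le K+c\phi(|\xi|).
\]
Hence $S=\cS(\cdot,Du)$ satisfies \eqref{structure} with a smaller $\nu$ and a constant $h$. We use $\nu$ for this smaller value from now on.

\textit{Step 1.} For existence, let $(e_i)$ be an orthonormal basis of $L^2_\sigma$ which consists of smooth, compactly supported fields and spans a dense subspace of $V$. The Galerkin approximations $u_k$, with $S_k:=\cS(\cdot,Du_k)$, satisfy
\[
\tfrac12\|u_k(t)\|_2^2+\int_0^t\!\!\int_\Omega S_k:Du_k\,dx\,d\sigma=\tfrac12\|u_k(0)\|_2^2\le\tfrac12\|u_0\|_2^2.
\]
So $u_k$, $Du_k$ and $S_k$ are bounded in $L^\infty(0,T;L^2_\sigma)$, $L^\phi(\Omega_T)$ and $L^{\phi^*}(\Omega_T)$, respectively. For each $i$, the functions $t\mapsto(u_k(t),e_i)$ are equicontinuous. Along a subsequence, $u_k(t)\rightharpoonup u(t)$ in $L^2_\sigma$ for every $t$, $Du_k\rightharpoonup Du$ in $L^\phi(\Omega_T)$, and $S_k\rightharpoonup S$ in $L^{\phi^*}(\Omega_T)$. Since $W^{1,2}_{0,\sigma}$ embeds compactly into $L^2_\sigma$, we also have $u_k\to u$ in $L^2(\Omega_T)$. Thus $(u,S)$ is a weak solution to \eqref{maineq}.

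Lemma~\ref{lem:energy} requires no relation between $S$ and $Du$, so it applies to this pair and gives
\[
\limsup_{k\to\infty}\int_{\Omega_T}S_k:Du_k\,dx\,dt\le\tfrac12\|u_0\|_2^2-\tfrac12\|u(T)\|_2^2=\int_{\Omega_T}S:Du\,dx\,dt.
\]
Minty's monotonicity argument now shows that $S=\cS(\cdot,Du)$. This proves (1).

\textit{Step 2.} In the rest of the proof, $u$ is a weak solution with $u_0\in V$. This suffices also for (2), since any weak solution can be restarted at an arbitrarily small time at which it belongs to $V$. By \eqref{timeHI} and \eqref{convHI}, we have $y\in L^{1+\epsilon_2}(0,T)$ and $\Sigma=S-u\otimes u\in L^{\phi^*}(\Omega_T)$.

Let $r\in(2,\frac{11}5)$, to be fixed below, and $\psi(t):=\|\nabla u(t)\|_r$. Since $\phi(s)\ge s^2/L$, \eqref{powers} improves to $s^r\le K\phi(s)$ for all $s\ge0$. Thus $\|\nabla a\|_r^r\le K\varrho(a)$ for $a\in V$, and $\psi\in L^{r(1+\epsilon_2)}(0,T)$.

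Let $\tilde u$ be a weak solution on $[t_1,t_2]\subset[0,T]$ with $\tilde u\otimes\tilde u\in L^{\phi^*}$, and let $d:=\tilde u-u$. By antisymmetry,
\[
\int_\Omega(\tilde u\otimes\tilde u-u\otimes u):Dd\,dx=-\int_\Omega(d\cdot\nabla u)\cdot d\,dx.
\]
Lemma~\ref{lem:LM} and the monotonicity of $\cS$ therefore give
\begin{equation}\label{difference}
\tfrac12\|d(t_2)\|_2^2+\nu\int_{t_1}^{t_2}\varrho(d)\,dt\le\tfrac12\|d(t_1)\|_2^2+\int_{t_1}^{t_2}\psi\|d\|_{2r'}^2\,dt.
\end{equation}
As $\cS$ does not depend on time, this applies to $d_\delta(t):=u(t+\delta)-u(t)$ on $[0,T-\delta]$.

We need two more estimates for $d_\delta$. By Young's inequality and Lemma~\ref{lem:conv}, $|\langle f(t),u_0\rangle|\le\nu z(t)+K$. So \eqref{relative} with $\sigma=0$ and \eqref{structure} give
\begin{equation}\label{start}
\|d_\delta(0)\|_2^2\le K\delta.
\end{equation}
Next, \eqref{weakform} with $a=d_\delta(t)$ shows that $\|d_\delta(t)\|_2^2=-\delta\int_\Omega\Sigma_\delta(t):Dd_\delta(t)\,dx$, where $\Sigma_\delta(t)$ is the mean value of $\Sigma$ over $(t,t+\delta)$. By Jensen's inequality, $\Sigma_\delta$ is bounded in $L^{\phi^*}$ uniformly in $\delta$. Hence
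\begin{equation}\label{L2time}
\int_0^{T-\delta}\|d_\delta\|_2^2\,dt\le K\delta\,\|Dd_\delta\|_{L^\phi(\Omega_{T-\delta})}\le K\delta.
\end{equation}

\textit{Step 3.} We now improve the integrability of $\psi$ by iteration. With $\vartheta=\frac3{5r-6}$ from \eqref{GN}, set
\[
\omega:=\vartheta\Big(1-\frac2r\Big),\qquad b_r:=1-\frac{2\vartheta+1}r,\qquad\frac1{\ell(b)}:=1-\frac{2\vartheta}r-b=\frac1r+b_r-b.
\]
As $r\to\frac{11}5$, we have $\vartheta\to\frac35$, $\omega\to\frac3{55}$, $b_r\to0$ and $1/\ell(b)\to\frac5{11}-b$. The number $b_0:=\min\{\frac{\epsilon_2}{3(1+\epsilon_2)},\frac15\}$ does not depend on $r$. We fix $r$ so close to $\frac{11}5$ that
\[
|b_r|\le\frac{b_0}6,\qquad\vartheta<\frac45,\qquad r\Big(\omega+\frac15\Big)<\frac35,\qquad\frac1{\ell(3/10)}>0,\qquad\ell\Big(\frac15\Big)\ge\frac{2r}{2r-3}.
\]
For the third and the last of these, note that in the limit they read $\frac{14}{25}<\frac35$ and $\frac{55}{14}>\frac{22}7$. The first one implies that $\ell(b_0)\le r(1+\epsilon_2)$, so $\psi\in L^{\ell(b_0)}(0,T)$.

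Suppose that $\psi\in L^{\ell(b)}(0,T)$ for some $b\in[b_0,\frac15]$, and let
\[
X:=\sup_{[0,T-\delta]}\|d_\delta\|_2^2+\int_0^{T-\delta}\|\nabla d_\delta\|_r^r\,dt<\infty.
\]
We use \eqref{difference}, \eqref{start} and \eqref{GN}, and then H\"older's inequality with exponents $\ell(b)$, $\frac1b$ and $\frac r{2\vartheta}$ together with \eqref{L2time}. This gives
\[
X\le K\delta+KX^{1-\vartheta-b}\int_0^{T-\delta}\psi\,\|d_\delta\|_2^{2b}\|\nabla d_\delta\|_r^{2\vartheta}\,dt\le K\delta+K\delta^bX^{1-\omega-b}.
\]
Hence $X\le K\delta^{b/(\omega+b)}$, and in particular
\[
\|\psi(\cdot+\delta)-\psi\|_{L^r(0,T-\delta)}\le K\delta^\alpha,\qquad\alpha:=\frac b{r(\omega+b)}\in\Big(\frac{5b}3,\frac1r\Big).
\]
By the embedding theorem for Nikolskii spaces \cite{Simon}, $\psi\in L^\ell(0,T)$ whenever $\ell\ge1$ and $\frac1\ell>\frac1r-\alpha$. Since
\[
\frac1{\ell(3b/2)}\ge\frac1r-\frac b6-\frac{3b}2=\frac1r-\frac{5b}3>\frac1r-\alpha,
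\]
we obtain $\psi\in L^{\ell(3b/2)}(0,T)$. After finitely many steps $b$ exceeds $\frac15$, and so
\begin{equation}\label{serrin}
\psi\in L^{\frac{2r}{2r-3}}(0,T).
\end{equation}

\textit{Step 4.} We prove (3). We have $\|d\|_{2r'}^2\le K\|d\|_2^{2-3/r}\|\nabla d\|_2^{3/r}$ and $\|\nabla d\|_2^2\le2L\varrho(d)$. So Young's inequality gives
\[
\psi\|d\|_{2r'}^2\le\tfrac\nu2\varrho(d)+K\psi^{\frac{2r}{2r-3}}\|d\|_2^2.
\]
By \eqref{difference}, \eqref{serrin} and Gronwall's lemma,
\begin{equation}\label{stability}
\sup_{[t_1,t_2]}\|d\|_2^2+\int_{t_1}^{t_2}\varrho(d)\,dt\le K\|d(t_1)\|_2^2,
\end{equation}
where $K$ is independent of $\tilde u$, $t_1$ and $t_2$. Let $\tilde u$ be any weak solution on $[0,T]$. By \eqref{convHI}, applied after restarting $\tilde u$, we have $\tilde u\otimes\tilde u\in L^{\phi^*}(\Omega\times(t_1,T))$ for every $t_1>0$. So \eqref{stability} holds for all $t_1>0$. By Lemma~\ref{lem:energy}, $d$ is continuous in $L^2_\sigma$ at $t=0$, and (3) follows on letting $t_1\to0$.

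\textit{Step 5.} It remains to prove (2). By \eqref{stability} and \eqref{start}, $\int_0^{T-\delta}\varrho(d_\delta)\,dt\le K\delta$. By \eqref{normmod} and the first inequality in \eqref{L2time}, it follows that
\[
\int_0^{T-\delta}\|d_\delta\|_2^2\,dt\le K\delta^{1+1/q}.
\]
Fix $t_0\in(0,T)$, allow $K$ to depend on it, and let $\delta<T-t_0$. There exists $t_1\in(0,t_0)$ with $\|d_\delta(t_1)\|_2^2\le K\delta^{1+1/q}$. Using \eqref{stability} once more, we get
\[
\int_{t_0}^{T-\delta}\varrho(d_\delta)\,dt\le K\delta^{1+1/q}.
\]

For an interval $J\subset[t_0,T]$, let $u_J\in V$ be the mean value of $u$ over $J$. If $J^-$ and $J^+$ are the two halves of $J$, then Jensen's inequality and the last estimate give $\varrho(u_{J^+}-u_{J^-})\le K|J|^{1/q}$. By \eqref{normmod},
\[
\|u_J-u_{J^\pm}\|_V=\tfrac12\|u_{J^+}-u_{J^-}\|_V\le K|J|^{1/q^2}.
\]
Let $t$ be an endpoint of $J$, and bisect $J$ repeatedly towards $t$. The mean values form a Cauchy sequence in $V$, and they converge to $u(t)$ in $L^2_\sigma$. Hence $u(t)\in V$ and $\|u(t)-u_J\|_V\le K|J|^{1/q^2}$. Applying this to both endpoints, we conclude that
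\[
\|u(t)-u(t')\|_V\le K|t-t'|^{1/q^2}\qquad\text{for all }t,t'\in[t_0,T].
\]
This completes the proof. \qed

\end{document}
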